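\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathscr A}
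\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cT}{\mathscr T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}

\title{Algebraization via nuclear categories, and a smooth and proper category which is not compactly generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We show that a proper rigid analytic space, with arbitrary singularities and over any non-Archimedean field, is algebraizable if and only if its category of nuclear sheaves is atomically generated, if and only if its category of perfect complexes is countably generated. For smooth spaces in characteristic zero the first equivalence is due to Montagnani, who deduced that a smooth category over $\Nuc(k)$ need not be atomically generated. We then remove the analytic base from this counterexample. We construct a smooth and proper category over the sphere spectrum whose base change to any nonzero commutative ring is not compactly generated. This disproves the fully dualizable form of a conjecture of Ramzi.

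\tableofcontents

\section{Introduction}

The derived category of a quasi-compact and quasi-separated scheme has a compact generator \cite{BVdB}. This is what allows non-commutative geometry to treat varieties as algebras. Analytic spaces behave differently, and finiteness properties of their categories tend to force them to be algebraic. Following a suggestion of Bondal and Van den Bergh, To\"en and Vaqui\'e proved that a compact complex manifold $X$ is algebraizable exactly when $\Perf(X)$ is smooth and proper \cite{TV}. The analogue for smooth and proper rigid varieties is \cite[Theorem 3.1]{Mon25}.

This paper has two aims. The first is to decide when the category of a proper rigid space is generated by its finite objects, with no further hypothesis on the space. The second is to show that the failure of generation seen on non-algebraic varieties already occurs for smooth and proper categories over an ordinary field.

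\subsection{Atomic generation and algebraization}
Let $k$ be a non-Archimedean field. A rigid space $X$ over $k$ has a category $\Nuc(X)$ of nuclear sheaves, which is linear over $\Nuc(k)$. Our starting point is the following result.

\begin{theorem}[{Montagnani, \cite[Theorem 1.8]{Mon26}}]\label{thm:mon}
Assume that $k$ has characteristic $0$ and that $X$ is smooth and proper over $k$. Then $X$ is algebraizable if and only if $\Nuc(X)$ is generated over $\Nuc(k)$ by one atomic object.
\end{theorem}

The proof uses the smoothness of $X$ to show that $\Perf(X)$ is a smooth category, and then applies \cite{Mon25}. Smoothness is also what reduces a family of generators to a single one. We give a different argument, which needs neither smoothness nor characteristic $0$.

\begin{theorem}\label{thm:A}
Let $k$ be any non-Archimedean field and let $X$ be any proper rigid analytic space over $k$. The following are equivalent.
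\begin{enumerate}
\item $X$ is the analytification of a proper algebraic space over $k$.
\item $\Nuc(X)$ is generated over $\Nuc(k)$ by one atomic object.
\item $\Nuc(X)$ is atomically generated over $\Nuc(k)$.
\item $\Perf(X)$ is generated as a thick subcategory by one object.
\item $\Perf(X)$ is generated as a thick subcategory by countably many objects.
\end{enumerate}
\end{theorem}

Conditions (4) and (5) give new information even when $X$ is smooth. They show that in \cite{Mon25} the smoothness of $\Perf(X)$ can be replaced by the mere existence of a countable set of generators.

\subsection{Smooth and proper categories over a ring}
Applying Theorem \ref{thm:mon} to a Hopf surface, Montagnani obtains a category which is smooth over $\Nuc(k)$ and not atomically generated. This refutes the enriched analogue of part (a) of the following conjecture, whose three parts are listed from strongest to weakest.

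\begin{conjecture}[{Ramzi, \cite[Conjecture 0.6 and the paragraph after it]{Ram}}]\label{conj}
Let $R$ be an $\mathbb E_\infty$-ring. A dualizable $R$-linear presentable stable $\infty$-category is compactly generated if it is
\begin{enumerate}
\item[(a)] smooth;
\item[(b)] smooth and proper, that is, fully dualizable;
\item[(c)] invertible.
\end{enumerate}
\end{conjecture}

Frolov has recently disproved (a) over $\mathbb Q$ \cite{Fro}. His example consists of almost modules over $\mathbb Q[t^{1/2^\infty}]$ which are equivariant for $t\mapsto t^2$, and it is not proper. In the other direction, Stefanich proved (c) when $R$ is connective and truncated \cite{Ste}. We disprove (b).

\begin{theorem}\label{thm:B}
There is a presentable stable $\infty$-category $\cC$, smooth and proper over the sphere spectrum, with the following property. Let $R$ be an $\mathbb E_\infty$-ring which is nonzero and connective, or which satisfies $R\otimes\mathbb Q\neq0$. Then the smooth and proper $R$-linear category $\cC\otimes\Mod_R$ is not compactly generated.
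\end{theorem}

Thus over every field there is a fully dualizable presentable stable category which is not the category of modules over a dg-algebra. All three parts of Conjecture \ref{conj} are now decided over every nonzero ordinary commutative ring: (a) and (b) are false, and (c) is true. We do not treat nonconnective rings with $R\otimes\mathbb Q=0$, and we add nothing about (c).

Like Montagnani's example, ours is modelled on a non-algebraic surface. The contraction defining a Hopf surface requires a scalar of absolute value less than $1$. The birational germ $(x,y)\mapsto(y,xy)$, which defines a half Inoue surface \cite{Ino,Kat}, contracts without any such scalar. The category $\cC$ is a version of that surface over a discrete base. This picture is only motivation and is not used in the proofs.

We indicate which ingredients are borrowed. Disproving compact generation by means of almost modules and Nakayama's lemma goes back to \cite{Kel}. Imposing equivariance under a contraction in order to gain smoothness is the mechanism of \cite{Fro}, and is related to the finiteness of Frobenius modules \cite{BL}. Section \ref{ss:notcg} is a variant of \cite[\S5]{Fro} for torsion modules, and uses a chain domain of the kind constructed by Dubrovin \cite{Dub}. The new point is a construction which is proper as well as smooth. Frolov also announces a smooth and proper category violating the naive telescope conjecture \cite[Theorem 1.3]{Fro}. That statement concerns the localizations of a category, and no details are given there.

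\subsection{Linear overview}
Section \ref{s:prelim} contains two formal lemmas. Theorem \ref{thm:A} is proved in Section \ref{s:rigid}, which is independent of the other sections. We construct $\cC$ in Section \ref{s:constr} and prove Theorem \ref{thm:B} in Section \ref{s:proof}.

\subsection{Notation}
Categories are $\infty$-categories, and functors and tensor products are derived unless we say otherwise. We write $\map$ for mapping spectra and $\End(\cA)$ for the category of colimit-preserving endofunctors of $\cA$. A dualizable category is \emph{smooth}, respectively \emph{proper}, if the right adjoint of its coevaluation, respectively evaluation, preserves colimits.

Non-Archimedean fields are complete and nontrivially valued. An object $E$ of $\Nuc(X)$ is \emph{atomic} if the enriched functor $\hom(E,-)\colon\Nuc(X)\to\Nuc(k)$ is linear and preserves colimits. A set of objects \emph{generates over} $\Nuc(k)$ if it generates under colimits and the action of $\Nuc(k)$. Equivalently, the corresponding functors $\hom(E,-)$ are jointly conservative.

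\section{Remarks on smooth and proper categories}\label{s:prelim}

Let $\cC$ be dualizable over spectra. Under the equivalence $\cC^\vee\otimes\cC\simeq\End(\cC)$, the coevaluation picks out $\id_\cC$ and the evaluation is the trace $\tr_\cC$. So $\cC$ is smooth if and only if $\id_\cC$ is compact, and it is proper if and only if the right adjoint of $\tr_\cC$ preserves direct sums. Both properties pass to $\cC\otimes\Mod_R$ over $\Mod_R$, since base change preserves duality data and adjunctions.

Let $\cA$ be compactly generated. Then $\End(\cA)$ is compactly generated by the functors $Q\otimes\map(P,-)$, with $P$ and $Q$ compact. Such a functor corepresents $T\mapsto\map(Q,TP)$ and has trace $\map(P,Q)$. Hence the right adjoint $V\mapsto S_V$ of $\tr_\cA$ satisfies
\begin{equation}\label{eq:serre}
\map(Q,S_VP)\simeq\map(\map(P,Q),V),
\end{equation}
naturally in the spectrum $V$ and in the compact objects $P,Q$.

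\begin{lemma}\label{lem:retract}
Let $\cA$ be compactly generated, and let $i\colon\cC\to\cA$ be a fully faithful functor with a colimit-preserving right adjoint $r$. Then $\cC$ is dualizable. It is smooth if $ir$ is compact in $\End(\cA)$. It is proper if $V\mapsto rS_Vi$ preserves direct sums.
\end{lemma}

\begin{proof}
The category $\cC$ is a retract of $\cA$, so it is dualizable. The functor $T\mapsto iTr$ from $\End(\cC)$ to $\End(\cA)$ has the right adjoint $S\mapsto rSi$, and it is fully faithful because $ri\simeq\id$. It therefore reflects compactness, which gives the criterion for smoothness. By cyclicity of the trace, $\tr_\cC(T)\simeq\tr_\cA(iTr)$ naturally in $T$. So the right adjoint of $\tr_\cC$ is $V\mapsto rS_Vi$.
\end{proof}

\begin{lemma}\label{lem:fredholm}
Let $b\colon N\to N$, $q\colon N\to N'$ and $g\colon N'\to N'$ be maps in a presentable stable category, with $gqb\simeq q$. Assume that $b$ and $q$ have compact cofibers and that $1-g$ is an equivalence. Then $1-b$ has compact cofiber.
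\end{lemma}

\begin{proof}
Maps with compact cofiber satisfy two-out-of-three. From $(gq)b\simeq q$ we see that $gq$ is such a map. We conclude using $gq(1-b)\simeq-(1-g)q$.
\end{proof}

\section{Compact generation of nuclear categories on proper rigid spaces}\label{s:rigid}

In this section we prove Theorem \ref{thm:A}. We first express generation by a set of perfect complexes as a resolution of the diagonal. We then show that a countable set generating $\Perf(X)$ gives such a resolution, and that any such resolution forces $X$ to have many meromorphic functions.

\subsection{Generation and the diagonal}
We use the following facts about quasi-compact separated rigid spaces. They follow from Andreychev's work \cite{And21,And23}, which has no restriction on the characteristic; see also \cite[\S\S3--5]{Mon26}.
\begin{enumerate}
\item[(N1)] $\Nuc(-)$ satisfies analytic descent, and $\Nuc(\Sp B)\simeq\Mod_B(\Nuc(k))$ for an affinoid algebra $B$. The tensor product of two affinoid algebras in $\Nuc(k)$ is their completed tensor product. Pushforwards preserve colimits, are $\Nuc(k)$-linear, and commute with restriction to quasi-compact opens.
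\item[(N2)] The colimit-preserving tensor functor $\Mod_B\to\Nuc(\Sp B)$, defined on the derived category of the abstract ring $B$, is fully faithful.
\item[(N3)] The atomic objects of $\Nuc(X)$ are the perfect complexes.
\end{enumerate}

Let $X$ be proper, and let $\cG$ be a set of objects of $\Perf(X)$, regarded as a full $k$-linear subcategory. For affinoid opens $U=\Sp B$ and $U'=\Sp B'$, consider the coend
\[
H_\cG(U,U')=\int^{E\in\cG}E(U)\otimes_kE^\vee(U')\ \in\ \Mod_{B\otimes_kB'}.
\]
It is the realization of the bar construction whose terms are the direct sums of the complexes
\[
E_0(U)\otimes_k\mathrm{RHom}(E_0,E_1)\otimes_k\dots\otimes_k\mathrm{RHom}(E_{m-1},E_m)\otimes_kE_m^\vee(U'),\qquad E_i\in\cG.
\]
These tensor products are not completed. Evaluation defines a map
\begin{equation}\label{eq:diag}
H_\cG(U,U')\otimes_{B\otimes_kB'}(B\cotimes_kB')\longrightarrow\cO(U\cap U').
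\end{equation}

\begin{lemma}\label{lem:diag}
The set $\cG$ generates $\Nuc(X)$ over $\Nuc(k)$ if and only if \eqref{eq:diag} is an equivalence for all $U$ and $U'$.
\end{lemma}

\begin{proof}
The objects of $\cG$ are atomic. So the subcategory they generate is the category of $\Nuc(k)$-enriched presheaves on $\cG$ \cite[Observation 1.28]{Ram}. The counit of its inclusion in $\Nuc(X)$ is
\begin{equation}\label{eq:counit}
\int^{E\in\cG}E\otimes\hom(E,M)\longrightarrow M,
\end{equation}
where the coend is enriched in $\Nuc(k)$. Both sides are linear and preserve colimits in $M$. By (N1) and the finite \v Cech resolution of an affinoid cover, $\Nuc(X)$ is generated over $\Nuc(k)$ by the objects $j_*\cO_{U'}$, for affinoid opens $j\colon U'\to X$. So $\cG$ generates if and only if \eqref{eq:counit} is an equivalence on every $U$, for every $M=j_*\cO_{U'}$.

By Kiehl's finiteness theorem and the open mapping theorem, $\hom(E,E')$ lies in $\Perf(k)\subset\Nuc(k)$ for $E,E'\in\cG$. Hence the enriched coend is the $k$-linear one. For $M=j_*\cO_{U'}$ we have $\hom(E',M)=E'^\vee(U')$. The tensor product of $E(U)$ and $E'^\vee(U')$ in $\Nuc(k)$ is the perfect $B\cotimes_kB'$-module obtained from $E(U)\otimes_kE'^\vee(U')$ by extension of scalars. So on $U$ the map \eqref{eq:counit} is the image of \eqref{eq:diag} in $\Nuc(U\times U')$. We conclude by (N2).
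\end{proof}

\subsection{Countable sets of generators}

\begin{lemma}\label{lem:baire}
Let $C$ be an affinoid algebra, and let $N\in\Mod_C$ be a countable colimit of perfect modules. If $N\otimes_CC/\fn=0$ for every maximal ideal $\fn$, then $N=0$.
\end{lemma}

\begin{proof}
A complex over a Noetherian ring vanishes if its fibers at all primes vanish \cite[\S2]{Nee}. After base change to the quotient by a prime, we may therefore assume that $C$ is a domain, and we must show that the generic fiber of $N$ is zero.

Each $H^i(N)$ is countably generated, so it is the union of a countable chain of submodules with cyclic quotients. Each of these quotients is either free or killed by a nonzero element of $C$. This gives countably many nonzero elements $s_m\in C$ such that $N_\fn$ has free cohomology whenever $\fn$ contains no $s_m$. If such an $\fn$ is maximal, then $N_\fn$ is a sum of shifts of free modules with zero fiber, so $N_\fn=0$.

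It remains to find $\fn$. Choose a Noether normalization $k\langle T_1,\dots,T_d\rangle\subset C$. Each $s_m$ divides a nonzero element $a_m$ of the Tate algebra. The zero set of $a_m$ is closed and nowhere dense in the complete metric space $(k^\circ)^d$. By Baire's theorem there is a point where no $a_m$ vanishes, and we take $\fn$ above it.
\end{proof}

\begin{proposition}\label{prop:countable}
If a countable set $\cG$ generates $\Perf(X)$ as a thick subcategory, then it generates $\Nuc(X)$ over $\Nuc(k)$.
\end{proposition}

\begin{proof}
Let $C=B\cotimes_kB'$, and let $N$ be the cofiber of \eqref{eq:diag}. The set $\cG$ is countable, its morphism complexes are perfect over $k$, and $\cO(U\cap U')$ is a quotient of $C$. Hence $N$ is a countable colimit of perfect $C$-modules.

Let $\fn\subset C$ be a maximal ideal, lying over the point $x\in U'$. Let $P\in\Perf(U')$ be the Koszul complex on a finite set of generators of the ideal of $x$. Then $j_*P$ restricts to $P$ on $U'$ and to $0$ on $X\setminus\{x\}$, so it is perfect. It therefore lies in the thick subcategory generated by $\cG$, and \eqref{eq:counit} is an equivalence for $M=j_*P$. On $U$ this says that $N\otimes_{B'}P=0$. Since $P\otimes_{B'}C/\fn\neq0$, we get $N\otimes_CC/\fn=0$. Lemmas \ref{lem:baire} and \ref{lem:diag} finish the proof.
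\end{proof}

\subsection{Meromorphic functions}
Assume for the moment that $X$ is normal and connected. The nonempty connected affinoid opens $U\subset X$ form a connected poset. Let $L_U$ be the fraction field of $\cO(U)$. Then $K=\lim_UL_U$ is the field of meromorphic functions on $X$. Put
\[
\cM=\lim_U\Perf(L_U).
\]
This is a $K$-linear stable category, and it receives a $k$-linear functor from $\Perf(X)$. The transition functors are t-exact and conservative, so $\cM$ has a bounded t-structure. Its heart $\cT$ is a rigid abelian tensor category whose unit has endomorphism ring $K$.

Fix $U=\Sp B$ in the poset. Write $L=L_U$, and let $\omega\colon\cM\to\Perf(L)$ be the projection. It restricts to a fiber functor on $\cT$. By Deligne's theorem \cite[Th\'eor\`eme 1.12]{Del}, there are a faithfully flat ring map $(s,t)\colon L\otimes_KL\to\Gamma$ and an isomorphism of functors on $\cT$
\begin{equation}\label{eq:deligne}
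\Gamma\otimes_{s,L}\omega(-)\cong\Gamma\otimes_{t,L}\omega(-).
\end{equation}

\begin{lemma}\label{lem:flat}
The $K$-linear coend $H'=\int^{E\in\cM}\omega(E)\otimes_K\omega(E)^\vee$ has flat cohomology modules over $L\otimes_KL$.
\end{lemma}

\begin{proof}
The exact functor $E\mapsto\omega(E)^\vee$ is an object $Q\in\Ind(\cM)$ with a $K$-linear action of $L$, and $H'=\omega(Q)$. Therefore $H^i(H')=\omega(M)$, where $M=H^i(Q)$ is an object of $\Ind(\cT)$ with a $K$-linear action of $L$.

The remaining tensor products in this proof are underived. By naturality, the isomorphism \eqref{eq:deligne} at $M$ is $\Gamma\otimes_KL$-linear. Extending scalars along $(\id,t)\colon\Gamma\otimes_KL\to\Gamma$ gives
\[
\Gamma\otimes_{(s,t),\,L\otimes_KL}\omega(M)\cong\Gamma\otimes_{t,L}\bigl(L\otimes_{L\otimes_KL}\omega(M)\bigr).
\]
The right side is free over $\Gamma$. By faithful flatness, $\omega(M)$ is flat over $L\otimes_KL$.
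\end{proof}

A proper rigid space is \emph{Moishezon} if, on each reduced irreducible component, the field of meromorphic functions has transcendence degree equal to the dimension. The transcendence degree never exceeds the dimension. By a theorem of Conrad \cite{Con}, every Moishezon space over $k$ is the analytification of a proper algebraic space.

\begin{proposition}\label{prop:moishezon}
If $X$ is proper and $\Nuc(X)$ is atomically generated, then $X$ is Moishezon.
\end{proposition}

\begin{proof}
Let $\nu\colon X'\to X$ be the normalization of a reduced irreducible component. It is finite, so $\nu_*$ is conservative by (N1). Hence the pullbacks of perfect generators of $\Nuc(X)$ generate $\Nuc(X')$. Normalization does not change meromorphic functions, so we may assume that $X$ is normal and connected of dimension $d$. We use the notation above.

Suppose that $K$ has a transcendence basis $f_1,\dots,f_a$ over $k$ with $a<d$. Let $O$ be the localization of $B\cotimes_kB$ at the kernel of the multiplication map. Since $U\times U$ has pure dimension $2d$, this is a Noetherian local ring of dimension $d$. It is an $L\otimes_kL$-algebra with residue field $L$. Let $\xi\subset O$ be a prime which is minimal over the $a$ elements $f_i\otimes1-1\otimes f_i$. By Krull's height theorem, the local domain $R=O/\xi$ is not a field.

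The map $K\otimes_kK\to R$ factors through the zero-dimensional ring $K\otimes_{k(f_1,\dots,f_a)}K$. Its kernel there is a prime contained in the diagonal prime, so the two are equal. Thus $R$ is an $L\otimes_KL$-algebra. Taking $\cG=\Perf(X)$, we obtain $R$-linear maps
\[
R\longrightarrow H_\cG(U,U)\otimes_{B\otimes_kB}R\longrightarrow H'\otimes_{L\otimes_KL}R\longrightarrow L.
\]
The first comes from the object $\cO_X\in\cG$, the second from the functor $\Perf(X)\to\cM$, and the third from evaluation. The composite sends $1$ to $1$.

By (N3) and Lemma \ref{lem:diag}, the second term is $L\otimes_OR$. Its $H^0$ is $L$, which is a torsion $R$-module. By Lemma \ref{lem:flat}, the $H^0$ of the third term is $H^0(H')\otimes_{L\otimes_KL}R$. This is flat over $R$, hence torsion-free. So the middle map vanishes on $H^0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
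Assume (1), and write $X=\mathcal X^{\mathrm{an}}$. GAGA for proper algebraic spaces \cite[\S3]{CT} identifies the bounded coherent derived categories of $\mathcal X$ and $X$. It also identifies their perfect complexes, since perfectness can be tested on completed local rings. The category $\QCoh(\mathcal X)$ is generated by one perfect complex \cite[Tag 09IY]{Stacks}, and its compact objects are the perfect complexes. This proves (4).

Proposition \ref{prop:countable} gives (4)$\Rightarrow$(2) and (5)$\Rightarrow$(3). The implications (4)$\Rightarrow$(5) and (2)$\Rightarrow$(3) are trivial. Finally, (3)$\Rightarrow$(1) follows from Proposition \ref{prop:moishezon} and Conrad's theorem.
\end{proof}

\section{A category attached to a self-similar toric surface}\label{s:constr}

In this section we define the category $\cC$ of Theorem \ref{thm:B}. We start from a surface which is isomorphic to its own blow-up at a point.

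\subsection{The surface}
Let $v_0,v_1$ be a basis of $\Z^2$, and define $v_n$ for $n\in\Z$ by $v_{n-1}=v_n+v_{n+1}$. Put
\[
\sigma=\langle v_0,v_1\rangle,\qquad\tau_n=\langle v_n,v_{n+2}\rangle\quad(n\geq0).
\]
The vector $v_n$ divides the cone $\langle v_{n+1},v_{n+2}\rangle$ into $\langle v_n,v_{n+1}\rangle$ and $\tau_n$. So $\sigma,\tau_0,\dots,\tau_{n-1}$ subdivide $\langle v_n,v_{n+1}\rangle$, and all these cones together form an infinite smooth fan.

Let $Y$ be the associated toric scheme over the sphere spectrum $\mathbb S$. It is glued from copies of $\Spec\mathbb S[\mathbb N^2]$, and it is separated but not quasi-compact. Toric morphisms, toric strata, and toric line bundles with their monomial sections are all defined in terms of pointed monoids, so they make sense over $\mathbb S$. The structure sheaf $\cO_\Delta$ of the diagonal is perfect, because $\mathbb S[x]$ is the cofiber of $x_1-x_2$ on $\mathbb S[x_1,x_2]$. Let $Z\subset Y$ be the complement of the torus, and let $p\colon\Spec\mathbb S\to Y$ be the fixed point given by $\sigma$.

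The lattice automorphism $v_n\mapsto v_{n-1}$ carries the fan onto its star subdivision at $\sigma$. It therefore defines a morphism
\[
F\colon Y\longrightarrow Y
\]
which exhibits $Y$ as the toric blow-up of $Y$ at $p$. This morphism fixes $p$ and maps the chart $U_\sigma=\Spec\mathbb S[x,y]$ into itself. If $(y,x)$ is the basis dual to $(v_0,v_1)$, then
\begin{equation}\label{eq:germ}
F^*x=y,\qquad F^*y=xy.
\end{equation}

Each ray $v_n$, $n\geq0$, lies in two maximal cones, so its divisor $D_n$ is a projective line. By a \emph{divisor} we mean a finite sum $\sum a_nD_n$ with $a_n\geq0$, written $(a_0,a_1,\dots)$. Then
\[
F^*(a_0,a_1,a_2,\dots)=(a_0+a_1,a_0,a_1,\dots).
\]
The exceptional divisor of $F$ is $E=D_0$. Put $E_n=(F^n)^*E$, so that $E_1=(1,1,0,\dots)$ and $E_2=(2,1,1,0,\dots)$. The coefficients of $E_n$ are the first $n+1$ Fibonacci numbers in reverse order. So the $E_n$ increase, and they eventually exceed any given divisor.

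Let $\cB\subset\QCoh(Y)$ be the category of objects which vanish on the torus. For $W$ in $\cB$ or in $\End(\cB)$, we put $W(D)=\cO(D)\otimes W$ and write $s_D\colon W\to W(D)$ for the natural map. We also put $\cO_D=\cofib(\cO(-D)\to\cO)$.

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item $\cB$ is compactly generated. Its compact objects are the perfect objects with quasi-compact support in $Z$, and the mapping spectra between them are finite.
\item $F^*\colon\cB\to\cB$ is fully faithful and preserves compact objects. Its right adjoint is $F_*$.
\item If $W$ is compact in $\cB$ or in $\End(\cB)$, then $s_{E_n}$ is null on $W$ for $n\gg0$.
\item If $P\in\cB$ is compact, then $P\otimes-$ is compact in $\End(\cB)$.
\item The cofiber $C$ of the counit $\beta\colon F^*F_*\to\id_\cB$ is compact in $\End(\cB)$, and $s_{cE}$ is null on $C$ for some $c\geq0$.
\end{enumerate}
\end{lemma}

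\begin{proof}
The pushforward of the structure sheaf of the torus is $\colim_n\cO(E_n)$. So $\colim_nW(E_n)=0$ for every $W$ in $\cB$ or in $\End(\cB)$, which gives (3).

It also follows that each $M\in\cB$ is the colimit of the objects $\fib(M\to M(E_n))$, which are supported on $E_n$. The category of objects supported on $E_n$ does not change if we replace $Y$ by a quasi-compact open $Y'$ containing $E_n$. The category $\QCoh(Y')$ is compactly generated by its perfect objects, and $\QCoh(Y'\times Y')$ is generated by their external products \cite[\S\S9.4, 9.6]{SAG}. So the objects supported on $E_n$ are generated by the $\cO_{E_n}\otimes P$ with $P\in\Perf(Y')$. Perfect objects with quasi-compact support are compact, since maps out of them can be computed on such a $Y'$. This proves that $\cB$ is compactly generated, with the stated compact objects.

For compact $P,Q$, the spectrum $\map(P,Q)$ is bounded below. Its integral homology is the cohomology of a perfect complex on $Y_\Z$ whose support is proper over $\Z$, so the total homology is finitely generated. Hence $\map(P,Q)$ is finite, and (1) holds.

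The morphism $F$ is quasi-compact and separated, and $F^{-1}(Z)=Z$. So $F^*$ and $F_*$ preserve $\cB$, and $F^*$ preserves compact objects. The map $\cO\to F_*\cO$ is locally a map of bounded below objects. It becomes an equivalence over $\Z$, by the usual computation for the blow-up of the origin in the plane. So it is an equivalence, and the projection formula gives (2).

The argument for (1) also shows that a perfect object on $Y\times Y$ with quasi-compact support in $Z\times Z$ lies in the thick subcategory generated by the $P\boxtimes Q$, with $P,Q\in\cB$ compact. The integral transform with such a kernel is therefore compact in $\End(\cB)$. The kernel $\Delta_*P$ gives (4). By base change, $C$ is the integral transform with kernel $\cofib((F\times F)^*\cO_\Delta\to\cO_\Delta)$. This kernel is perfect, and it is supported on $E\times E$ because $F$ is an isomorphism over $Y\setminus p$. So $C$ is compact and $\colim_cC(cE)=0$, which gives (5).
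\end{proof}

\subsection{Passage to the limit}
Consider the following colimits of presentable categories, indexed by $\Z$:
\[
\cD=\colim(\cdots\to\cB\xrightarrow{F^*}\cB\to\cdots),\qquad
\cE=\colim(\cdots\to\QCoh(Y)\xrightarrow{F^*}\QCoh(Y)\to\cdots).
\]
The category $\cE$ is symmetric monoidal and acts on $\cD$. In both cases we write $\iota_n$ for the functor from the $n$-th term, so that $\iota_n\simeq\iota_{n+1}F^*$. The shift of indices defines compatible automorphisms $\varphi$ of $\cD$ and $\cE$, with $\varphi\iota_n\simeq\iota_{n+1}$.

By Lemma \ref{lem:B}, the functors $\iota_n\colon\cB\to\cD$ are fully faithful and $\cD$ is compactly generated. Its compact objects are the $\iota_nP$ with $P$ compact, and the mapping spectra between them are finite. The right adjoints $\rho_n$ of the $\iota_n$ preserve colimits, and $\colim_n\iota_n\rho_n\simeq\id_\cD$.

Let $\cO_p=p_*\mathbb S$ and $I=\fib(\cO\to\cO_p)$. Both are perfect. Since $F$ fixes $p$, there is a map of algebras $F^*\cO_p\to\cO_p$, and hence a map $F^*I\to I$. We define objects of $\cE$ by
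\[
\kappa_n=\iota_n\cO_p,\qquad\fm_n=\iota_nI,\qquad\kappa=\colim_n\kappa_n,\qquad\fm=\colim_n\fm_n.
\]
Each $\fm_n$ is dualizable, and $\varphi\fm_n\simeq\fm_{n+1}$. The cofiber sequence $\fm\to\mathbf 1\to\kappa$ is $\varphi$-equivariant.

\begin{lemma}\label{lem:m}
\leavevmode
\begin{enumerate}
\item We have $\fm\otimes\kappa=0$. Thus $\kappa$ is an idempotent algebra, and $\fm\otimes\fm\simeq\fm$.
\item If $P\in\cD$ is compact, then $\fm_j\otimes P\to P$ is null for $j\ll0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $F^*I\to I$ induces an endomorphism $\nu$ of the finite spectrum $p^*I$. Up to a shift, the homology of $p^*I$ is the positive degree part of
\[
\mathrm{Tor}^{\Z[x,y]}_*(\Z,\Z)=\textstyle\bigwedge^*(\Z x\oplus\Z y).
\]
By \eqref{eq:germ}, $\nu$ acts on it through $x\mapsto y\mapsto0$. So the telescope of $\nu$ is bounded below with zero homology, and it vanishes. Since $p^*I$ is finite, $\nu^h$ is null for some $h$. The transition map $\fm_n\otimes\kappa_n\to\fm_{n+h}\otimes\kappa_{n+h}$ factors through the map $\fm_n\otimes\kappa_{n+h}\to\fm_{n+h}\otimes\kappa_{n+h}$, which is $\iota_{n+h}p_*(\nu^h)$. This proves (1).

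For (2), write $P=\iota_nP_0$. By Lemma \ref{lem:B}(3), the map $P_0(-E_m)\to P_0$ is null for some $m$. Since $F|_E$ factors through $p$, the map $\cO\to\cO_E$ factors through $F^*\cO_p$. So $F^*I\to\cO$ factors through $\cO(-E)$, and $(F^{m+1})^*I\to\cO$ factors through $\cO(-E_m)$. Hence $\fm_j\otimes P\to P$ is null for $j\leq n-m-1$.
\end{proof}

Let $\cA=\cD^{h\Z}$ be the category of objects $M\in\cD$ equipped with an equivalence $\varphi M\simeq M$. The forgetful functor $u\colon\cA\to\cD$ is conservative and preserves colimits. It has a left adjoint $\ell$, with $u\ell\simeq\bigoplus_{n\in\Z}\varphi^n$. So $\cA$ is compactly generated by the objects $\ell P$, with $P\in\cD$ compact. Since $\fm$ and $\kappa$ are equivariant, they act on $\cA$.

\begin{definition}
We define $\cC\subset\cA$ to be the full subcategory of objects $M$ with $\kappa\otimes M=0$.
\end{definition}

By Lemma \ref{lem:m}(1), the inclusion $i\colon\cC\to\cA$ has a colimit-preserving right adjoint $r$, and $ir\simeq\fm\otimes-$. We are therefore in the situation of Lemma \ref{lem:retract}, and $\cC$ is dualizable.

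\section{Smoothness, properness and compact generation}\label{s:proof}

We now establish, in turn, the three properties of $\cC$ asserted in Theorem \ref{thm:B}.

\subsection{Smoothness}
For $T\in\End(\cB)$, put
\[
GT=F^*TF_*\in\End(\cB),\qquad\Lambda T=\ell\iota_0\,T\rho_0u\in\End(\cA).
\]
The functor $\Lambda$ preserves colimits and compact objects, because it has the colimit-preserving right adjoint $S\mapsto\rho_0uS\ell\iota_0$. There is a natural equivalence
\[
\Lambda GT\simeq\ell\varphi^{-1}\iota_0\,T\rho_0\varphi u\simeq\Lambda T,
\]
which we use to identify $\Lambda G$ with $\Lambda$. Note also that $G(T(D))\simeq(GT)(F^*D)$.

\begin{lemma}\label{lem:telescope}
Let $\alpha\colon GT\to T$ be a map in $\End(\cB)$. Put $T_n=\iota_nT\rho_n$, with the transition maps $T_n\simeq\iota_{n+1}(GT)\rho_{n+1}\to T_{n+1}$ induced by $\alpha$. Then $\colim_nT_n$ commutes with $\varphi$. The induced endofunctor of $\cA$ is the cofiber of $1-\Lambda\alpha\colon\Lambda T\to\Lambda T$.
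\end{lemma}

\begin{proof}
Conjugation by $\varphi$ shifts the diagram $(T_n)_{n\in\Z}$ by one step. So the cofiber sequence
\[
\bigoplus_nT_n\xrightarrow{\,1-\mathrm{transition}\,}\bigoplus_nT_n\longrightarrow\colim_nT_n
\]
is equivariant, and it induces a cofiber sequence in $\End(\cA)$. The functor $\bigoplus_nT_n=\bigoplus_n\varphi^nT_0\varphi^{-n}$ induces $\ell T_0u=\Lambda T$, and the transition map induces $\Lambda\alpha$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The category $\cC$ is smooth.
\end{proposition}

\begin{proof}
Since $ir=\fib(\id_\cA\to\kappa\otimes-)$, it suffices by Lemma \ref{lem:retract} to show that $\kappa\otimes-$ and $\id_\cA$ are compact in $\End(\cA)$.

Apply Lemma \ref{lem:telescope} to $T=\cO_p\otimes-$, with $\alpha$ given by $F^*\cO_p\to\cO_p$ and the counit $\beta$. Then $T_n=\kappa_n\otimes\iota_n\rho_n$, and the colimit is $\kappa\otimes-$. The functor $T$ is compact by Lemma \ref{lem:B}(4), so $\kappa\otimes-$ is compact.

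Now let $N=\id_\cB$. The same lemma gives $\id_\cA\simeq\cofib(1-b)$, where $b=\Lambda\beta$. The functor $N$ is not compact, so we use Lemma \ref{lem:fredholm}. Choose $c$ as in Lemma \ref{lem:B}(5). By naturality of $s_{cE}$, the composite $C[-1]\to GN\to(GN)(cE)$ factors through $s_{cE}$ on $C[-1]$, so it is null. Hence there is a map
\[
\delta\colon N\to(GN)(cE)\qquad\text{with}\qquad\delta\beta\simeq s_{cE}.
\]
Put $D=(c+1)E_1$ and
\[
H=F^*D-D-cE=(1,0,c+1,0,\dots).
\]
This is a divisor, and $H\geq E$. Let $\gamma$ be the composite
\[
N(D)\xrightarrow{\ \delta(D)\ }(GN)(D+cE)\xrightarrow{\ s_H\ }(GN)(F^*D)\simeq G(N(D)).
\]
Then
\[
\gamma\, s_D\,\beta\simeq s_H\,s_D\,\delta\beta\simeq s_{F^*D}\simeq G(s_D).
\]
Setting $q=\Lambda s_D$ and $g=\Lambda\gamma$, we obtain $gqb\simeq q$. The cofibers of $b$ and $q$ are $\Lambda C$ and $\Lambda(\cO_D(D)\otimes-)$. Both are compact by Lemma \ref{lem:B}.

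It remains to show that $1-g$ is an equivalence. We have $g^{n+1}\simeq\Lambda(G^n\gamma\circ\dots\circ G\gamma\circ\gamma)$. The map $G^n\gamma$ ends with $s_{(F^n)^*H}$, and $(F^n)^*H\geq E_n$. Let $w\colon W\to N(D)$ be a map from a compact object. By naturality of $s$, the composite $G^n\gamma\circ\dots\circ\gamma\circ w$ factors through $s_{E_n}\colon W\to W(E_n)$. By Lemma \ref{lem:B}(3), it is null for $n\gg0$.

The object $\Lambda(N(D))$ is the filtered colimit of the $\Lambda W$. So for every compact $W'\in\End(\cA)$, the map $g$ acts locally nilpotently on $\pi_*\map(W',\Lambda(N(D)))$, and $1-g$ acts bijectively. As $\End(\cA)$ is compactly generated, $1-g$ is an equivalence.
\end{proof}

\subsection{Properness}
The category $\cA$ is not proper, because $\map(\ell P,\ell Q)=\bigoplus_n\map(P,\varphi^nQ)$ may have infinitely many nonzero terms. The next lemma shows that $\fm$ kills all but finitely many of them.

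\begin{lemma}\label{lem:finite}
Let $P,Q\in\cD$ be compact and let $j\in\Z$. The map
\[
\map_\cA(\ell P,\ell Q)\longrightarrow\map_\cA\bigl(\ell(\fm_j\otimes P),\ell(\fm_j^\vee\otimes Q)\bigr)
\]
induced by $\fm_j\to\mathbf 1$ and its dual factors through a finite spectrum.
\end{lemma}

\begin{proof}
It is the direct sum over $n\in\Z$ of the precomposition maps
\[
\map_\cD(P,\varphi^nQ)\longrightarrow\map_\cD(\fm_{j+n}\otimes\fm_j\otimes P,\varphi^nQ).
\]
Their sources are finite, so it suffices to show that they are null for $|n|\gg0$. For $n\ll0$, the map $\fm_{j+n}\otimes P\to P$ is null by Lemma \ref{lem:m}(2). For the other direction, precomposition with $\fm_j\otimes P\to P$ is the same as applying $\fm_j\otimes-$ and then composing with $\fm_j\otimes\varphi^nQ\to\varphi^nQ$. This last map is the image under $\varphi^n$ of $\fm_{j-n}\otimes Q\to Q$, which is null for $n\gg0$.
\end{proof}

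\begin{proposition}\label{prop:proper}
The category $\cC$ is proper.
\end{proposition}

\begin{proof}
Let $(V_a)$ be a family of spectra, and let $S=\cofib(\bigoplus_aS_{V_a}\to S_{\oplus_aV_a})$ in $\End(\cA)$. By Lemma \ref{lem:retract}, we must show that $rSi=0$. For a spectrum $L$, put
\[
\Theta(L)=\cofib\Bigl(\bigoplus_a\map(L,V_a)\to\map\bigl(L,\textstyle\bigoplus_aV_a\bigr)\Bigr).
\]
This contravariant functor vanishes on finite spectra. Let $S'=uS\ell\in\End(\cD)$. For compact $P,Q\in\cD$, formula \eqref{eq:serre} gives a natural equivalence
\[
\map(Q,S'P)\simeq\Theta(\map(\ell P,\ell Q)).
\]

For $T\in\End(\cD)$ and $J\in\cE$, write $T^J=J\otimes T(J\otimes-)$. Since $\fm_j$ is dualizable,
\begin{equation}\label{eq:colim}
\map(Q,T^{\fm}P)\simeq\colim_j\map\bigl(\fm_j^\vee\otimes Q,\,T(\fm_j\otimes P)\bigr)
\end{equation}
for compact $P,Q$, and the objects $\fm_j^\vee\otimes Q$ and $\fm_j\otimes P$ are again compact.

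Call a map $T\to T'$ \emph{phantom} if it induces zero on $\pi_*\map(Q,TP)$ for all compact $P,Q$. By \eqref{eq:colim} and Lemma \ref{lem:finite}, the natural map $S'^{\,\fm}\to S'$ is phantom. By \eqref{eq:colim} again, the operation $(-)^\fm$ preserves phantom maps. So $(S'^{\,\fm})^\fm\to S'^{\,\fm}$ is phantom. It is also an equivalence, because $\fm\otimes\fm\simeq\fm$. Hence $S'^{\,\fm}=0$.

Finally, $S'^{\,\fm}\simeq u\circ ir\circ S\circ ir\circ\ell$. The functor $u$ is conservative and the image of $\ell$ generates $\cA$, so $rSi=0$.
\end{proof}

\subsection{Failure of compact generation}\label{ss:notcg}
Let $k$ now be an arbitrary field, and let $K=k[e^{\pm1}]$ with $e$ in degree $2$. We will construct a nonzero colimit-preserving functor on $\cC\otimes\Mod_K$ which kills all compact objects.

Let $\lambda=(1+\sqrt5)/2$, and let $M=\Z+\Z\lambda\subset\mathbb R$. Let $V$ be the $k$-algebra with basis $t^a$, for $a\in M$ and $a\geq0$. Let $\fn\subset V$ be the ideal spanned by the $t^a$ with $a>0$. We have
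\begin{equation}\label{eq:V}
V\cong\colim\bigl(\cdots\to k[x,y]\xrightarrow{F^*}k[x,y]\to\cdots\bigr),
\end{equation}
where the $n$-th term is embedded by $x\mapsto t^{\lambda^{-n}}$ and $y\mapsto t^{\lambda^{1-n}}$. Indeed, these embeddings are compatible with \eqref{eq:germ}. If $a>0$, then $\lambda^na$ tends to $+\infty$ and its Galois conjugate tends to $0$. So $\lambda^na\in\mathbb N+\mathbb N\lambda$ for $n\gg0$, and the images exhaust $V$.

Let $A=V\rtimes\Z$ be the skew Laurent ring $V[z^{\pm1}]$, with $zt^a=t^{\lambda a}z$. It is free over $V$ on both sides, and $A/\fn A=k[z^{\pm1}]$.

\begin{lemma}\label{lem:ore}
The set $\Sigma=A\setminus\fn A$ is a left Ore set. The ring $\Omega=\Sigma^{-1}A$ is a local domain with residue field $k(z)$, and its finitely generated left ideals are free.
\end{lemma}

\begin{proof}
The set $\Sigma$ is multiplicative, because $A/\fn A$ is a domain. The ring $A$ is contained in the group algebra $k[M\rtimes\Z]$. This is an iterated skew Laurent ring over $k$, hence a Noetherian domain, hence an Ore domain. By factoring out the lowest power of $t$, each of its nonzero elements can be written both as $t^as$ and as $s't^{a'}$, with $s,s'\in\Sigma$.

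Let $0\neq f\in A$ and $s\in\Sigma$. Choose nonzero $s_1,f_1\in k[M\rtimes\Z]$ with $s_1f=f_1s$. After multiplying on the left by a power of $t$, we may assume that both lie in $A$ and that one of them lies in $\Sigma$. If $f_1\in\Sigma$, then $s_1f\in\Sigma$, so $s_1\in\Sigma$ as well. Thus $s_1\in\Sigma$ in all cases, which is the Ore condition.

The map $A\to k(z)$ extends to a surjection $\Omega\to k(z)$, and every element outside its kernel is a unit. Every nonzero element of $\Omega$ is a unit times $t^a$ for some $a\geq0$. So every nonzero finitely generated left ideal has the form $\Omega t^a$.
\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $N$ be a compact left $\Omega[e^{\pm1}]$-module. If $k(z)\otimes_\Omega N=0$, then $N=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ore}, finitely generated submodules of free left $\Omega$-modules are free. In particular $\Omega$ is left coherent, so $\pi_0N$ and $\pi_1N$ are finitely presented over $\Omega$. Choose a map $N_0\to N$ which is surjective on homotopy groups, where $N_0$ is a finite sum of shifts of $\Omega[e^{\pm1}]$. Its fiber $N_1$ has finite free homotopy groups, so it is again such a sum. The map $N_1\to N_0$ is given by two matrices over $\Omega$, one for each parity. They are invertible over the residue field $k(z)$, so they are invertible over $\Omega$.
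\end{proof}

\begin{proposition}\label{prop:notcg}
The category $\cC\otimes\Mod_K$ is not compactly generated.
\end{proposition}

\begin{proof}
Restriction to $U_\sigma$, followed by base change to $k$, commutes with $F^*$. By \eqref{eq:V}, it induces compatible $\Z$-equivariant functors from $\cD$ and $\cE$ to $\Mod_V$. The object $\kappa_n$ goes to $V\otimes_{k[x,y]}k$, formed with the $n$-th embedding. Passing to the colimit, $\kappa$ goes to $k$ and $\fm$ goes to $\fn$. Taking fixed points and extending scalars, we obtain a colimit-preserving functor
\[
\Psi\colon\cA\otimes\Mod_K\longrightarrow\LMod_{A[e^{\pm1}]}.
\]
It sends $\ell\iota_0P\otimes K$ to the module induced from $P|_{U_\sigma}$, so it preserves compact objects. Let $\Phi=\Omega\otimes_A\Psi(-)$.

Let $N$ be compact in $\cC\otimes\Mod_K$. It is also compact in $\cA\otimes\Mod_K$, because $r$ preserves colimits. So $\Phi(N)$ is a compact $\Omega[e^{\pm1}]$-module. Since $\kappa\otimes N=0$, we have
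\[
k[z^{\pm1}]\otimes_A\Psi(N)\simeq k\otimes_V\Psi(N)=0.
\]
Therefore $k(z)\otimes_\Omega\Phi(N)=0$, and Lemma \ref{lem:nakayama} gives $\Phi(N)=0$.

Now consider the object $N'=\ell(\fm\otimes\iota_0\cO_E)\otimes K$ of $\cC\otimes\Mod_K$. On $U_\sigma$, the divisor $E$ is cut out by $y=t^\lambda$. The ring $\Omega$ is flat as a right $A$-module, hence as a right $V$-module. It follows that
\[
\pi_0\Phi(N')=\Omega\otimes_V(\fn/y\fn)=\Omega\fn/\Omega\fn y.
\]
The class of $y$ in this module is nonzero. Otherwise, as $\Omega$ is a domain, we would have $1\in\Omega\fn$, whereas $\Omega\fn$ maps to zero in $k(z)$. So the kernel of $\Phi$ on $\cC\otimes\Mod_K$ is a localizing subcategory which contains every compact object but does not contain $N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:smooth} and \ref{prop:proper}, $\cC$ is smooth and proper over $\mathbb S$. Hence $\cC\otimes\Mod_R$ is smooth and proper over $R$.

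There is a ring map $R\to K=k[e^{\pm1}]$ for some field $k$. If $R$ is nonzero and connective, we take for $k$ a residue field of $\pi_0R$. If $R\otimes\mathbb Q\neq0$, we use the height zero case of the chromatic Nullstellensatz \cite{BSY}: every nonzero rational $\mathbb E_\infty$-ring maps to $k[e^{\pm1}]$ for some algebraically closed field $k$.

The base change functor $\cC\otimes\Mod_R\to\cC\otimes\Mod_K$ has a conservative right adjoint which preserves colimits. It would therefore send a set of compact generators to a set of compact generators. By Proposition \ref{prop:notcg}, $\cC\otimes\Mod_R$ is not compactly generated.
\end{proof}

\end{document}
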